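\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alemma}{Lemma}
\renewcommand{\thealemma}{A.\arabic{alemma}}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\cp}{\trianglerighteq}
\newcommand{\cs}{\vartriangleright}
\newcommand{\bca}{\textsl{bca}}

\begin{document}
\title[The Completion Theorem for Best Complete Approximations]{The Exact Scope of the Completion Theorem for Best Complete Approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nishimura and Ok proved that a complete preference nearest to an incomplete one, in the top-difference semimetric, is a maximal completion of it. That semimetric weighs all menus and all alternatives equally. We allow for unequal weights, and attach an explicit number $\kappa$ to the weights on menus. Their theorem holds for all partial orders and all weights on alternatives if and only if $\kappa<1$. Beyond this threshold, insisting on a completion multiplies the error by at most $\kappa$, and this factor is attained. We also determine when indifferences are preserved. In the unweighted case, we show that a best approximation on $n$ alternatives never delays an alternative by more than about $\log_2 n+\log_2\log_2 n$ places, and that both terms are sharp. Finally, a best approximation can be found in polynomial time for interval orders, but the general problem is NP-hard.
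\end{abstract}

\maketitle

\section{Introduction}

A preference relation may leave some alternatives unranked because its holder is undecided, as in Aumann \cite{Aum}, because it records only what a group agrees on, or because it is only partly observed. An analyst who needs a complete preference must then approximate. Two demands on the approximation are natural. It should predict choices as accurately as possible, and it should respect the comparisons that are already known. This paper asks when the first demand implies the second.

Nishimura and Ok \cite{NO} formulated the approximation problem by means of their top-difference semimetric \cite{NOm}. This semimetric counts, over all menus, the alternatives that are maximal for one preference but not for the other. A \textit{best complete approximation} (\bca) of a preference relation is a complete preference relation at minimum distance from it. The main result of \cite{NO}, its Theorem 2, states that every \bca\ of a preference relation on a finite set is a maximal completion of that relation. We call this the \textit{completion theorem}. From it they deduce that the best approximations are the completions that maximize a certain index.

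In applications, some menus are more frequent than others, and some alternatives matter more. Weights on alternatives appear already in \cite{NOm}. For linear orders, Aveni, Crippa and Principi \cite{ACP} also weigh menus by their size, and Lu and Boutilier \cite{LB} and Baldiga and Green \cite{BG} compare rankings on a random menu. These last three papers concern the aggregation of rankings. To our knowledge, the completion theorem has been established only for equal weights, and the complexity of finding a \bca\ has not been determined.

Our main result (Section 3.1) identifies the menu weights under which the theorem survives. Think of the weights as probabilities. The condition is: \textit{Given that the menu lies in a set $T$ and contains $y$, each other member of $T$ is more likely to be present than absent.} We express this as $\kappa<1$, where $\kappa$ is the largest of the conditional odds of absence. The condition is necessary and sufficient for the completion theorem to hold for all partial orders, with alternatives weighted equally. When it holds, the alternatives may be weighted arbitrarily. When it fails, $\kappa$ is the exact worst-case ratio between the error of the best completion and that of the best approximation.

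Indifferences need separate treatment, because maximal elements do not distinguish indifference from incomparability (Section 3.3). If the weights are invariant under relabeling of the alternatives, $\kappa<1$ remains necessary and sufficient for the full theorem. For the weighted semimetrics of \cite{NOm}, the full theorem holds whenever no alternative weighs more than twice as much as another, and the constant $2$ is optimal. For arbitrary weights we give an exact criterion too, although it takes the form of a finite test instead of a formula.

Section 4 returns to equal weights and strengthens the conclusion of the completion theorem. A maximal completion on $n$ alternatives may put an alternative $n-2$ places lower than its superiors require. We prove that for a \bca\ the largest such delay is
\[
\log n+\log\log n+O(\log\log\log n).
\]
(All logarithms are to base $2$.) This yields a polynomial-time solution for interval orders, and hence semiorders, a case left open in \cite[Section 6]{NO}. On the other hand, deciding whether a given maximal completion of a partial order is a \bca\ is coNP-complete. Unless $\mathrm{P}=\mathrm{NP}$, therefore, no refinement of the completion theorem can characterize best approximations by an efficiently testable property.

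Section 5 lists some open questions, and Section 6 contains the proofs.

\section{Weighted Distances between Preference Relations}

\subsection{Terminology}

Throughout, $X$ is a set of $n\geq3$ alternatives, and a \textbf{menu} is a subset of $X$ with at least two elements. We abbreviate $T\cup\{x\}$ and $T\setminus\{x\}$ as $T+x$ and $T-x$.

\medskip
\noindent\textsf{\textbf{Preference Relations.}} A \textbf{preference relation} is a preorder $\succsim$ on $X$. Its strict part is $\succ$ and its symmetric part is $\sim$. If $x\succ y$, we call $x$ a \textbf{superior} of $y$. The symbol $\cp$ always denotes a complete preference relation, with strict part $\cs$. Its \textbf{classes} are its indifference classes, listed from best to worst. We write $M(S,\succsim)$ for the set of members of $S$ that have no superior in $S$. With
\[
L_{\succsim}(a):=\{b\in X:\text{not }b\succ a\},
\]
we have
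\begin{equation}\label{choice}
a\in M(S,\succsim)\quad\text{iff}\quad a\in S\subseteq L_{\succsim}(a).
\end{equation}

\noindent\textsf{\textbf{Extensions and Completions.}} We call $\cp$ an \textbf{extension} of $\succsim$ if $x\succ y$ implies $x\cs y$. An extension is a \textbf{completion} if it also puts $x$ and $y$ in the same class whenever $x\sim y$. For partial orders the two notions coincide. An extension (or completion) is \textbf{maximal} if no other extension (or completion) properly contains it. Thus an extension is maximal iff merging any two consecutive classes would tie some $x$ and $y$ with $x\succ y$.

\subsection{Weighted Top-Difference Semimetrics}

Let $\pi$ assign a nonnegative weight to each menu, and a positive weight to each two-element menu.\footnote{If $\pi(\{x,y\})=0$, the distance below cannot separate two linear orders that differ only in the order of their last two alternatives $x$ and $y$.} Let $\mu$ assign a positive weight to each alternative, and extend it additively to sets. Define
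\[
D(\succsim,\succsim'):=\sum_{S}\pi(S)\,\mu\bigl(M(S,\succsim)\,\triangle\,M(S,\succsim')\bigr),
\]
where the sum runs over all menus. The \textbf{unweighted case}, $\pi\equiv1$ and $\mu\equiv1$, is that of \cite{NO}. We call $\pi$ \textbf{size-based} if $\pi(S)$ depends only on $|S|$.

A \bca\ of $\succsim$ is a minimizer of $D(\succsim,\cdot)$ over all complete preference relations. The pair $(\pi,\mu)$ has the \textbf{completion property} if every \bca\ of every preference relation on $X$ is a maximal completion of that relation.

\subsection{The Weighted Index}

For $a\in T\subseteq X$, let $G_a(T)$ be the total $\pi$-weight of the menus $S$ with $a\in S\subseteq T$. We count errors one alternative at a time, as in \cite{NOm} and \cite{ACP}. By (\ref{choice}), $D=D^++D^-$, where
\begin{align*}
D^+(\succsim,\cp)&:=\sum_{a\in X}\mu(a)\bigl[G_a(L_{\cp}(a))-G_a(L_{\succsim}(a)\cap L_{\cp}(a))\bigr],\\
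D^-(\succsim,\cp)&:=\sum_{a\in X}\mu(a)\bigl[G_a(L_{\succsim}(a))-G_a(L_{\succsim}(a)\cap L_{\cp}(a))\bigr].
\end{align*}
Here $D^+$ measures the choices that $\cp$ adds, and $D^-$ those that it omits. The \textbf{index} of $\cp$ is
\[
\mathbb{I}(\cp):=\sum_{a\in X}\mu(a)G_a(L_{\cp}(a)).
\]
In the unweighted case this is an increasing affine function of the index of \cite{NO}.

\begin{lemma}\label{index}
The relation $\cp$ is an extension of $\succsim$ iff $D^+(\succsim,\cp)=0$. Among the extensions of $\succsim$, the nearest are those of largest index, and these are maximal.
\end{lemma}

\begin{proof}
As two-element menus have positive weight, each $G_a$ is strictly increasing. So $D^+=0$ iff $L_{\cp}(a)\subseteq L_{\succsim}(a)$ for all $a$, which says that $\cp$ is an extension. In that case $D(\succsim,\cp)=\sum_a\mu(a)G_a(L_{\succsim}(a))-\mathbb{I}(\cp)$. Finally, $\mathbb{I}$ is strictly increasing with respect to containment.
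\end{proof}

\section{The Scope of the Completion Theorem}

\subsection{The Main Theorem}

Define
\[
\kappa(\pi):=\max\frac{G_y(T-x)}{G_y(T)-G_y(T-x)},
\]
where the maximum is over all $T\subseteq X$ and distinct $x,y\in T$. Among the menus within $T$ that contain $y$, the numerator is the weight of those without $x$, and the denominator is the weight of those with $x$.

\begin{theorem}\label{main}
For any menu weights $\pi$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\kappa(\pi)<1$.
\item[(b)] For every $\mu$, every \bca\ of every preference relation is a maximal extension of it.
\item[(c)] For $\mu\equiv1$, every \bca\ of every partial order is a maximal completion of it.
\end{enumerate}
If $\pi$ is size-based, any one fixed $\mu$ may be used in \textup{(c)}.
\end{theorem}

By Lemma \ref{index}, the duality theorem of \cite{NO} extends to the same range: if $\kappa(\pi)<1$, the best complete approximations of $\succsim$ are exactly its extensions of largest index. Outside this range, respecting the known strict preferences has a cost, and the same number measures it.

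\begin{theorem}\label{factor}
For any $\pi$, $\mu$ and preference relation $\succsim$,
\[
\min_{\cp\text{ an extension of }\succsim}D(\succsim,\cp)\ \leq\ \max\{1,\kappa(\pi)\}\min_{\cp\text{ complete}}D(\succsim,\cp).
\]
For every $\pi$, there exist $\mu$ and a partial order for which the two sides are equal and positive. If $\pi$ is size-based, such a partial order exists for every $\mu$.
\end{theorem}

\subsection{Examples}

\begin{example}\label{mono}
Suppose $\pi(S)\leq\pi(S')$ whenever $S\subseteq S'$. The map $S\mapsto S+x$ sends the menus counted in the numerator of $\kappa$ injectively to those counted in the denominator, and its image omits $\{x,y\}$. Hence $\kappa(\pi)<1$. For $\pi\equiv1$ we have $G_y(T)=2^{|T|-1}-1$, so $\kappa(\pi)=1-2^{2-n}$. The case studied in \cite{NO} is thus exponentially close to the threshold. $\square$
\end{example}

\begin{example}\label{indep}
Suppose each alternative $a$ is available with probability $p_a\in(0,1)$, independently of the others, and $\pi(S)$ is the probability that the available set is $S$. We call such weights \textbf{independent}. Direct substitution gives
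\[
\kappa(\pi)=\max_{x\neq y}\frac{1-p_x}{p_x}\Bigl(1-\prod_{a\neq x,y}(1-p_a)\Bigr).
\]
So $\kappa(\pi)<1$ if all $p_a\geq\frac12$. With a common probability $p$, the exact condition is $1-2p<(1-p)^{n-1}$. It fails for every fixed $p<\frac12$ once $n$ is large. $\square$
\end{example}

\begin{example}
Give weight $1$ to the two-element menus and $0$ to the others, and let $\mu\equiv1$. Then $D$ is the size of the symmetric difference of the two strict parts, and $\kappa(\pi)=n-2$. The best completion can be $n-2$ times as far from a partial order as its \bca\ is, and no farther. $\square$
\end{example}

\subsection{Preservation of Indifference}

We now pass from extensions to completions.

\begin{theorem}\label{ties}
Suppose that either
\begin{enumerate}
\item[(a)] $\pi$ is size-based and $\mu$ is constant, or
\item[(b)] $\pi$ is independent and $(1-p_x)\mu(x)\leq\mu(y)$ for all $x,y\in X$.
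\end{enumerate}
If $\kappa(\pi)<1$, then $(\pi,\mu)$ has the completion property.
\end{theorem}

Together with Theorem \ref{main}, this shows that when $\mu$ is constant and $\pi$ is size-based or independent, \textit{the completion property holds if and only if $\kappa(\pi)<1$}. Taking $p_a=\frac12$ covers the weighted semimetrics of \cite{NOm}: they have the completion property whenever $\max_x\mu(x)\leq2\min_x\mu(x)$. The next example shows that no larger constant works for all $n$.

\begin{example}
Let all alternatives have the same availability $p\geq\frac12$, put $q:=1-p$, and fix any $\lambda>1/q$. Let $X$ consist of two indifference classes $A\succ Z$ and a pair $x\sim y$ that is incomparable to both. Set $k:=|A|$, $\mu(x):=\lambda$, and $\mu(a):=1$ for $a\in A+y$. Choose $u\in(1/q,\lambda)$, and let $\mu(Z)=\zeta:=u/(pq^k)$. For large $k$, we can choose $Z$ so that all weights lie in $[1,\lambda]$.

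The index is an increasing affine function of $\sum_a\mu(a)q^{n-|L_{\cp}(a)|}-k$. The two maximal completions, which join the pair to $A$ and to $Z$, give this expression the values
\[
\lambda+1+q^{k+2}\zeta\qquad\text{and}\qquad q^k(\zeta+\lambda+1).
\]
Joining $x$ to $A$ and $y$ to $Z$ gives $\lambda+q^{k+1}(\zeta+1)$. This exceeds the first value because $qu>1$. It exceeds the second once $q^k(\lambda+p)<\lambda-u$. So the completion property fails for large $k$. $\square$
\end{example}

Nor can the restrictions on $\pi$ in Theorem \ref{ties} simply be dropped, even for constant $\mu$.

\begin{example}\label{counter}
Take the preference relation of the previous example, with $A=\{a\}$, $|Z|=17$ and $\mu\equiv1$. If $a\notin S$, let $\pi(S)$ be $6$ when $y\in S$ and $1$ otherwise. If $a\in S$, let it be $36$ when $x\in S$ and $6$ otherwise. By Example \ref{mono}, $\kappa(\pi)<1$.

Start from the extension with classes $\{a,x\}$ and $Z+y$. In units of $2^{17}$, moving $x$ down changes the index by $-72+6+17\cdot\frac72<0$, and moving $y$ up changes it by $48-17\cdot3<0$. So neither maximal completion is a \bca. $\square$
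\end{example}

For arbitrary weights, a failure can always be traced to a single pair. Take a complete $\cp$ and distinct $x,y$ with $y\cp x$. A \textbf{pair revision} of $\cp$ is a preference relation $\succsim'$ such that
\begin{itemize}
\item $\succsim'$ agrees with $\cp$ on $X\setminus\{x,y\}$;
\item both $x$ and $y$ are strictly below each $a$ with $a\cs y$, strictly above each $a$ with $x\cs a$, and incomparable to the remaining members of $X\setminus\{x,y\}$;
\item either $x\succ'y$, or $x\sim'y$ and $y\cs x$.
\end{itemize}
Note that $\cp$ is not a completion of $\succsim'$, and that $\succsim'$ has only $O(n^2)$ completions.

\begin{proposition}\label{pair}
The weights $(\pi,\mu)$ have the completion property iff for every complete $\cp$ and every pair revision $\succsim'$ of $\cp$, some completion of $\succsim'$ is strictly nearer to $\succsim'$ than $\cp$ is.
\end{proposition}

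\section{Locating Best Complete Approximations}

This section concerns the unweighted case.

\subsection{Delays}

Let $\cp$ be a completion of $\succsim$. The \textbf{delay} of $z$ is the number of alternatives that $\cp$ ranks strictly above $z$ and strictly below every superior of $z$. The canonical completion of \cite{NO}, formed by repeatedly removing all maximal elements, has no delays, but it need not be a \bca. Maximality alone allows very long delays. If $z$ is incomparable to a chain of $n-1$ alternatives, tying $z$ with the worst of them gives a maximal completion with delay $n-2$. Best approximations are much more restricted.

\begin{theorem}\label{delay}
Let $d(n)$ be the largest delay that occurs in any \bca\ of any preference relation on $n$ alternatives. Then $d(n)\leq3\log(2n)$ for all $n$, and
\[
d(n)=\log n+\log\log n+O(\log\log\log n).
\]
\end{theorem}

\subsection{Complete Approximation of Interval Orders}

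We call $\succsim$ an \textbf{interval order} if $x\succ y$ and $x'\succ y'$ imply $x\succ y'$ or $x'\succ y$; see \cite{Fish}. Equivalently, the sets $\{y:x\succ y\}$ are nested, or the sets $\{y:y\succ x\}$ are nested. Semiorders are a special case. The estimate behind Theorem \ref{delay} makes dynamic programming feasible for these relations.

\begin{proposition}\label{interval}
A \bca\ of an interval order can be computed in time polynomial in $n$.
\end{proposition}

\subsection{Complete Approximation of General Partial Orders}

Short delays do not make the general problem easy.

\begin{theorem}\label{hard}
Given a partial order $\succsim$ and an integer $d$, it is NP-complete to decide whether $D(\succsim,\cp)\leq d$ for some complete $\cp$. Given a partial order and a maximal completion of it, it is coNP-complete to decide whether that completion is a \bca.
\end{theorem}

Unlike in the hardness of Kemeny aggregation \cite{BTT}, the input here is a single transitive relation.

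\section{Future Research}

Three questions remain. First, Proposition \ref{pair} involves exponentially many comparisons, and Example \ref{counter} shows that $\kappa<1$ cannot replace it. We do not know the complexity of testing the completion property for given weights. Second, the partial orders in the proof of Theorem \ref{hard} contain long chains, and we do not know the complexity of the problem at bounded height. Third, that proof rests on exponentially small relative differences in the index. It leaves open how well the minimum distance can be approximated in polynomial time.

\section{Proofs}

\subsection{Proofs of Theorems \ref{main} and \ref{factor}}

Write $\kappa:=\kappa(\pi)$. The next lemma uses the move from \cite[Lemma A.1]{NO}, which lowers a misplaced alternative to just below one of its superiors. We track the two kinds of error separately.

\begin{alemma}\label{repair}
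For every complete $\cp$, there is an extension $\cp^*$ of $\succsim$ with
\[
D(\succsim,\cp^*)\leq D^-(\succsim,\cp)+\kappa D^+(\succsim,\cp).
\]
\end{alemma}

\begin{proof}
Call $y$ \textit{misplaced} if $y\cp x$ for some $x\succ y$, that is, if $L_{\cp}(y)\not\subseteq L_{\succsim}(y)$. It suffices to show that if there are misplaced alternatives, we can reduce their number without increasing $D^-+\kappa D^+$.

Let $y$ be a $\cp$-lowest misplaced alternative, and $x$ a $\cp$-lowest superior of $y$. Then $y\cp x$. Obtain $\cp'$ by moving $y$ to a class of its own immediately below the class of $x$. The set $L_{\cp}(a)$ changes only if $a=y$ or $y\cs a\cp x$.

Suppose $y\cs a\cp x$. Then $a$ is not misplaced, by the choice of $y$. Also $y\succ a$ is false, since it would give $x\succ a$ and make $a$ misplaced. Thus
\[
L_{\cp'}(a)=L_{\cp}(a)+y\subseteq L_{\succsim}(a).
\]
So $a$ does not become misplaced, its term in $D^+$ stays zero, and its term in $D^-$ does not increase.

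Now put $T:=L_{\cp}(y)$, so that $T\cap L_{\succsim}(y)\subseteq T-x$. By the choice of $x$, the alternative $y$ is no longer misplaced. Its term in $D^+$ therefore drops to zero from at least $\mu(y)[G_y(T)-G_y(T-x)]$. Its term in $D^-$ rises by at most
\[
\mu(y)G_y(T\cap L_{\succsim}(y))\leq\mu(y)G_y(T-x)\leq\kappa\,\mu(y)[G_y(T)-G_y(T-x)].
\]
Hence $D^-+\kappa D^+$ does not increase.
\end{proof}

The inequality of Theorem \ref{factor} follows at once. If $\kappa<1$ and $\cp$ is not an extension, then $D^+(\succsim,\cp)>0$, so $\cp^*$ is strictly nearer to $\succsim$ than $\cp$. With Lemma \ref{index}, this proves that (a) implies (b) in Theorem \ref{main}. Clearly (b) implies (c).

\medskip
\noindent\textsf{\textbf{Test Orders.}} Fix $T\subseteq X$ and distinct $x,y\in T$, and put
\[
\delta_z:=G_z(T)-G_z(T-x),\qquad z\in T-x.
\]
Let $\succsim$ be a partial order that ranks $X\setminus T$ linearly above $T$, and whose only strict comparison within $T$ is $x\succ y$. Let $\cp_T$ rank $X\setminus T$ in the same way and have $T$ as its last class. It is not a completion, and
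\[
D(\succsim,\cp_T)=\mu(y)\delta_y.
\]
A maximal completion splits $T$ into exactly two classes, $T\setminus B$ above $B$, where $y\in B\subseteq T-x$. Call it $\cp_B$. Since $G_z(T)-G_z(B)\geq\delta_z$ for $z\in B$,
\begin{equation}\label{test}
D(\succsim,\cp_B)\geq\mu(y)[G_y(T-x)-G_y(B)]+\sum_{z\in B-y}\mu(z)\delta_z.
\end{equation}
If $D(\succsim,\cp_B)\geq D(\succsim,\cp_T)$ for all $B$, then either $\cp_T$ is a \bca\ or no maximal completion is. In both cases some \bca\ is not a maximal completion.

\medskip
\noindent\textsf{\textbf{Necessity.}} Let $\mu\equiv1$ and $\kappa\geq1$. Choose $T$ and $x\in T$ so that
\[
V:=\{z\in T-x:\delta_z\leq G_z(T-x)\}
\]
is nonempty, and let $y$ minimize $\delta_z$ over $V$. Consider the corresponding test order and any $B$. If $B-y$ contains some $z\in V$, then (\ref{test}) gives $D(\succsim,\cp_B)\geq\delta_z\geq\delta_y$. Otherwise,
\[
\sum_{z\in B-y}\delta_z\geq\sum_{z\in B-y}G_z(B)\geq G_y(B),
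\]
because every menu within $B$ contains a member of $B-y$. Then (\ref{test}) gives $D(\succsim,\cp_B)\geq G_y(T-x)\geq\delta_y$. So (c) fails, which proves that (c) implies (a).

\medskip
\noindent\textsf{\textbf{Sharpness.}} Let $\kappa\geq1$, and take $T,x,y$ that attain it. Then $|T|\geq3$. Suppose that
\begin{equation}\label{light}
\sum_{z\in B-y}\mu(z)\delta_z\geq\mu(y)G_y(B)\qquad\text{whenever }y\in B\subseteq T-x.
\end{equation}
By (\ref{test}), every maximal completion of the test order then satisfies
\begin{equation}\label{ratio}
D(\succsim,\cp_B)\geq\mu(y)G_y(T-x)=\kappa D(\succsim,\cp_T)>0.
\end{equation}
In view of Lemma \ref{index}, equality holds in Theorem \ref{factor}.

Condition (\ref{light}) holds if $\mu(y)$ is small enough relative to the other weights. If $\pi$ is size-based and $\mu$ is given, we may by symmetry choose $T,x,y$ with $y$ a lightest alternative. For $z\in B-y$, the number $\delta_z$ is then also the weight of the menus within $T$ that contain both $y$ and $z$. So $\sum_{z\in B-y}\delta_z\geq G_y(B)$, and (\ref{light}) holds again. Thus (\ref{ratio}) also proves the last sentence of Theorem \ref{main}.

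Finally, if $\kappa<1$, the two sides in Theorem \ref{factor} are always equal. They are positive for a test order with $T=X$, whose strict part is not that of a complete preference relation. $\blacksquare$

\subsection{Proof of Theorem \ref{ties}}

Let $\cp$ be a \bca\ of $\succsim$. By Theorem \ref{main} and Lemma \ref{index}, it is a maximal extension, and no extension has a larger index. Suppose that $x\sim y$ but $x\cs y$. As in \cite[Lemma A.2]{NO}, consider moving $x$ down to the class of $y$, and moving $y$ up to the class of $x$. Both moves give extensions, since $x$ and $y$ enter the same strict comparisons. Let $\Delta_{\downarrow}$ and $\Delta_{\uparrow}$ be the resulting changes in the index. Both are nonpositive.

Put $T:=L_{\cp}(x)$, $K:=L_{\cp}(y)$, $L_z:=L_{\cp}(z)$ and $Z:=\{z\neq y:x\cs z\cp y\}$. For $z\in Z$ and $a\in\{x,y\}$, define
\begin{align*}
d_z&:=\mu(z)[G_z(L_z+x)-G_z(L_z)],& \gamma_a&:=\mu(a)[G_a(T)-G_a(K+x)],\\
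u_z&:=\mu(z)[G_z(L_z)-G_z(L_z-y)],& e&:=\mu(y)[G_y(K+x)-G_y(K)]>0.
\end{align*}
Only the terms of the index for $x$, $y$ and the members of $Z$ can change, and
\[
\Delta_{\downarrow}=\sum_{z\in Z}d_z+e-\gamma_x,\qquad
\Delta_{\uparrow}=-\sum_{z\in Z}u_z+e+\gamma_y.
\]
It suffices to find $\lambda>0$ with $d_z\geq\lambda u_z$ for all $z\in Z$ and $\gamma_x\leq\lambda\gamma_y$. For then $\Delta_{\downarrow}+\lambda\Delta_{\uparrow}\geq(1+\lambda)e>0$, a contradiction.

In case (a), take $\lambda=1$. By symmetry $\gamma_x=\gamma_y$. Replacing $y$ by $x$ maps the menus counted by $u_z$ injectively to menus of the same size counted by $d_z$, so $d_z\geq u_z$.

In case (b), put $r_a:=p_a/(1-p_a)$, $R(A):=\prod_{a\in A}(1+r_a)$ and $c:=1/R(X)$. Then $G_a(A)=c\,(p_aR(A)-r_a)$ for $a\in A$. Hence
\begin{gather*}
d_z=c\mu(z)p_zR(L_z)\,r_x,\qquad u_z=c\mu(z)p_zR(L_z)\,p_y,\\
\gamma_a=c\mu(a)p_a[R(T)-R(K+x)].
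\end{gather*}
Take $\lambda=r_x/p_y$. Then $d_z=\lambda u_z$, and $\gamma_x\leq\lambda\gamma_y$ follows from $(1-p_x)\mu(x)\leq\mu(y)$.

So $\cp$ is a completion. Being a maximal extension, it is a maximal completion. $\blacksquare$

\subsection{Proof of Proposition \ref{pair}}

Under the completion property, every \bca\ of a pair revision of $\cp$ is a completion of that revision, so $\cp$ is not one of them. This proves necessity.

Conversely, suppose the completion property fails. By Lemma \ref{index}, some $\succsim$ has a \bca\ $\cp$ that is not a completion. We show that $\cp$ is a \bca\ of one of its own pair revisions.

If $\cp$ is not an extension, let $y$ be a $\cp$-lowest misplaced alternative, and $x$ a $\succsim$-maximal member of $\{a:a\succ y,\ y\cp a\}$. If $\cp$ is an extension, choose $x\sim y$ with $y\cs x$. In both cases $\cp$ ranks every superior of $x$ strictly above $y$, and no alternative strictly below $y$ is misplaced. Let $\succsim'$ be the pair revision that agrees with $\succsim$ on $\{x,y\}$. We have
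\begin{gather*}
L_{\cp}(x)\subseteq L_{\succsim'}(x)=L_{\cp}(y)\subseteq L_{\succsim}(x),\\
L_{\succsim}(y)\cap L_{\cp}(y)\subseteq L_{\succsim'}(y)\subseteq L_{\cp}(y).
\end{gather*}
If $a\neq x$ and $y\cs a\cp x$, then $L_{\succsim'}(a)=L_{\cp}(a)+y\subseteq L_{\succsim}(a)$, as in the proof of Lemma \ref{repair}. For all other $a\notin\{x,y\}$, we have $L_{\succsim'}(a)=L_{\cp}(a)$.

By (\ref{choice}), whenever $\succsim$ and $\cp$ agree on whether an alternative is maximal in a menu, $\succsim'$ agrees with them. Thus $D(\succsim,\cp)=D(\succsim,\succsim')+D(\succsim',\cp)$. For every complete $\cp'$, the triangle inequality now gives
\[
D(\succsim',\cp')\geq D(\succsim,\cp')-D(\succsim,\succsim')\geq D(\succsim,\cp)-D(\succsim,\succsim')=D(\succsim',\cp).\ \blacksquare
\]

\subsection{Proof of Theorem \ref{delay}}

From here on all weights equal $1$. Following \cite{NO}, we normalize the index as
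\[
\Psi(\cp):=\sum_a2^{-|\{b\,:\,b\,\cs\,a\}|}.
\]
The best complete approximations are the extensions that maximize $\Psi$. For $Y\subseteq X$, let $F(Y)$ be the maximum of $\Psi$ over the extensions of $\succsim$ restricted to $Y$, with $F(\varnothing):=0$. Splitting off the first class gives
\begin{equation}\label{rec}
F(Y)=\max\bigl\{|A|+2^{-|A|}F(Y\setminus A):\varnothing\neq A\subseteq M(Y,\succsim)\bigr\}.
\end{equation}
Clearly $F(Y)\leq|Y|$. Also $F(Y-z)\geq F(Y)-1$, since deleting $z$ removes a term of size at most $1$ and lowers no other term.

Let $N_1,N_2,\dots$ be the classes of a \bca. Put $Y_l:=N_l\cup N_{l+1}\cup\cdots$, $a_l:=|N_l|$ and $F_l:=F(Y_l)$. Each tail of an optimal extension is optimal, so
\begin{equation}\label{tail}
F_{l+1}=2^{a_l}(F_l-a_l).
\end{equation}
Call $N_l$ \textit{full} if $N_l=M(Y_l,\succsim)$. The last class is always full. A \textit{run} is a sequence $N_i,\dots,N_{j-1}$ of consecutive classes none of which is full. Its \textit{size} is $a_i+\dots+a_{j-1}$ and its \textit{terminal value} is $F_j$. The alternatives counted by a positive delay form a run. Let $\sigma(H)$ be the supremum of the sizes of runs with terminal value at most $H$, over all preference relations on finite sets.

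\begin{alemma}\label{run}
For $H\geq3$, we have $\sigma(H)\leq3\log(2H)$ and
\[
\sigma(H)\leq\log H+2+\sigma(4\log H).
\]
\end{alemma}

\begin{proof}
Suppose $N_l$ is not full, and write $a:=a_l$. Adding one more maximal element of $Y_l$ to $N_l$ and using (\ref{rec}), we get
\[
a+2^{-a}F_{l+1}\geq a+1+2^{-a-1}(F_{l+1}-1).
\]
Hence
\begin{equation}\label{jump}
F_{l+1}\geq2^{a+1}-1\qquad\text{and}\qquad F_l-a\geq\tfrac32.
\end{equation}
Put $E_l:=F_l-2$, so that $E_l\geq\frac12$. We claim that $E_l\leq a2^{-a}E_{l+1}$. By (\ref{tail}), this amounts to
\[
a-2+2^{1-a}\leq(a-1)2^{-a}E_{l+1}.
\]
For $a=1$ both sides vanish. For $a\geq2$ it follows from $E_{l+1}\geq2^{a+1}-3\geq2^a$. Therefore
\begin{equation}\label{grow}
E_l\leq\min\bigl\{\tfrac12,(\tfrac34)^{a_l}\bigr\}E_{l+1}.
\end{equation}

Take a run $N_i,\dots,N_{j-1}$ of size $s$ with $F_j\leq H$. By (\ref{grow}), $\frac12\leq(\frac34)^sH$, which gives the first bound.

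For the second, put $\Lambda:=\log H$. By (\ref{jump}) and (\ref{grow}), $a_l\leq\Lambda$ throughout the run. Let $h$ be the last index in $\{i,\dots,j-1\}$ with $F_h\leq4\Lambda$, or $h:=i$ if there is none. The classes of the run before $N_h$ have total size at most $\sigma(4\Lambda)$. For $h<l<j$, (\ref{grow}) gives
\[
F_l\geq2^{l-h-1}(4\Lambda-2)\geq2^{l-h}\Lambda,
\]
so $a_l/F_l\leq2^{h-l}$. Since $F_h-a_h\geq1$ and $\prod_{t\geq1}(1-2^{-t})\geq\frac14$, (\ref{tail}) yields
\[
H\geq F_j=2^{a_h+\dots+a_{j-1}}(F_h-a_h)\prod_{h<l<j}\Bigl(1-\frac{a_l}{F_l}\Bigr)\geq2^{a_h+\dots+a_{j-1}-2}.
\]
Thus $a_h+\dots+a_{j-1}\leq\Lambda+2$.
\end{proof}

We have $d(n)\leq\sigma(n)\leq3\log(2n)$. Applying the second bound twice, and then the first, gives
\[
d(n)\leq\log n+\log\log n+6+3\log\bigl(8\log(4\log n)\bigr).
\]

For the lower bound, let $n$ be large, and set
\[
b:=\lfloor\log n\rfloor-2,\qquad a:=\lfloor\log b\rfloor-1,\qquad m:=n-a-b-1.
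\]
Then $b\geq2^{a+1}$ and $m\geq2^{b+1}$. Take indifference classes $A\succ B\succ C$ of sizes $a,b,m$, and an alternative $z$ incomparable to all of them. The three maximal completions join $z$ to $A$, $B$ or $C$. Their respective values of $2^{a+b}(\Psi-a)$ are
\[
2^{a+b}+b2^{b-1}+\tfrac m2,\qquad(b+1)2^b+\tfrac m2,\qquad b2^b+m+1.
\]
The last is the largest. So in the \bca, $z$ has delay $a+b=\log n+\log\log n-O(1)$. $\blacksquare$

\subsection{Proof of Proposition \ref{interval}}

Enumerate $X$ as $x_1,\dots,x_n$ so that the sets $\{y:x_t\succ y\}$ weakly decrease with $t$. Among the extensions maximizing $\Psi$, choose the one whose vector of class numbers of $x_1,\dots,x_n$ is lexicographically least. We claim that each class $N_l$ consists of the first $a_l$ members of $M(Y_l,\succsim)$.

If not, there are $s<t$ with $x_s\in M(Y_l,\succsim)\setminus N_l$ and $x_t\in N_l$. Exchange the two. All superiors of $x_s$ precede $N_l$. Each $y$ with $x_t\succ y$ also has $x_s\succ y$, so it lies below the former class of $x_s$. The result is thus an extension with the same class sizes and a lexicographically smaller vector, a contradiction.

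Let $\mathcal{J}$ consist of $\varnothing$ and the sets
\[
\{x:x\text{ has at most }t\text{ superiors}\},\qquad t=0,\dots,n-1.
\]
Suppose a set $I$ contains all superiors of its members. Then $I\cup M(X\setminus I,\succsim)$ is the set of alternatives whose superiors all lie in $I$. As the sets of superiors are nested, it belongs to $\mathcal{J}$.

Define a \textit{step} from $J\in\mathcal{J}\setminus\{X\}$ as follows. Choose a possibly empty sequence of positive integers with sum at most $3\log(2n)$. Starting with $X\setminus J$, for each term $a$ in turn, remove the first $a$ maximal elements as a class. Then remove all maximal elements as one more class. Discard the sequence if some class cannot be formed or is empty. Each step ends at a larger member of $\mathcal{J}$, and there are at most $2^{3\log(2n)}=8n^3$ steps from each $J$.

Every sequence of steps from $\varnothing$ to $X$ defines an extension. By the claim and Lemma \ref{run}, the chosen optimal extension arises in this way. The contribution of a step to $\Psi$ depends only on $|J|$ and its class sizes, and is a dyadic rational with $O(n)$ digits. A \bca\ is therefore given by a maximum-weight path in an acyclic directed multigraph with at most $n+1$ vertices and $O(n^4)$ arcs. $\blacksquare$

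\subsection{Proof of Theorem \ref{hard}}

The formulas of Section 2.3 compute $D$ in polynomial time, so the two problems are in NP and coNP, respectively.

A \textit{term} in $k$ Boolean variables is a nonempty set of pairs $(i,b)\in\{1,\dots,k\}\times\{0,1\}$. An assignment $v\in\{0,1\}^k$ \textit{satisfies} it if $v_i=b$ for each of its pairs. Fix a list of $m\geq1$ terms, with repetitions allowed, and let $s(v)$ be the number of them that $v$ satisfies. We construct a partial order whose best complete approximations correspond to the maximizers of $s$. Each variable has two chains. An optimal completion must advance one of them by a single step, and that lead persists until the terms are reached.

\medskip
\noindent\textsf{\textbf{The Partial Order.}} Put $r:=2k(k+1)+m$, $\ell:=2r$ and $W:=16r$. The alternatives are:
\begin{itemize}
\item the members of blocks $C_1,\dots,C_{2k}$, each of size $W$;
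\item the members of a block $B(i,b)$ of size $2W$, for each pair $(i,b)$;
\item elements $c(i,b,t)$ with $2i-1\leq t\leq2k$, for each pair $(i,b)$;
\item one element for each entry $\tau$ of the list of terms.
\end{itemize}
Call $h(i,b):=c(i,b,2i-1)$ a \textit{head}. The strict order is the transitive closure of
\begin{gather*}
C_t\succ C_{t+1},\qquad C_{2i-2}\succ h(i,b)\ \ (i>1),\qquad h(i,b)\succ B(i,b),\\
c(i,b,t)\succ c(i,b,t+1),\qquad c(i,b,2k)\succ\tau\ \text{ for }(i,b)\in\tau,
\end{gather*}
where a comparison involving a block applies to all its members. Exactly $r$ alternatives lie outside the blocks. Since $r\geq4k+1\geq5$,
\[
n=6kW+r\leq24r^2<2^{\ell}.
\]

For each assignment $v$, define a completion $\cp_v$ in $k$ rounds. Round $i$ consists of the class $\{h(i,v_i)\}$ followed by two full classes. By induction on $i$, these two classes are
\begin{align*}
&C_{2i-1}\cup B(i,v_i)\cup\{c(j,v_j,2i),\,c(j,1-v_j,2i-1):j\leq i\},\\
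&C_{2i}\cup B(i,1-v_i)\cup\{c(j,v_j,2i+1),\,c(j,1-v_j,2i):j\leq i\},
\end{align*}
except that for $i=k$ the nonexistent elements $c(j,v_j,2k+1)$ are replaced by the terms that $v$ satisfies. The unsatisfied terms, if any, form one last class. Any two consecutive classes contain a strictly ranked pair, so $\cp_v$ is maximal.

\begin{alemma}\label{rigid}
The best complete approximations of this partial order are exactly the relations $\cp_v$ for which $v$ maximizes $s$.
\end{alemma}

\begin{proof}
Take a \bca, and let $Y$ be the union of a tail of its classes, with $|Y|\geq\ell$. Let $N$ be the first class of this tail at which the cumulative size reaches $\ell$. Let $I$ be the union of the classes of the tail before $N$. In $F(Y)$, the members of $I$ contribute at most $|I|\leq\ell-1$, and the alternatives after $N$ contribute at most $n2^{-\ell}<1$. So
\begin{equation}\label{large}
F(Y)<\ell+2^{-|I|}|N|.
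\end{equation}
Moreover, if $F(Y)\geq2\ell$, then $N$ is full. Indeed, (\ref{large}) gives $|N|>\ell$, and then (\ref{rec}) and (\ref{tail}) give
\[
|M(Y\setminus I,\succsim)|\leq F(Y\setminus I)\leq|N|+n2^{-|N|}<|N|+1.
\]

Suppose inductively that the \bca\ agrees with some $\cp_v$ through round $i-1$, and let $Y$ be the set of remaining alternatives. Placing $h(i,0)$ first and a full class next shows that
\[
F(Y)\geq\tfrac32W=24r.
\]
As $|I|<W$, the set $I$ does not exhaust $C_{2i-1}$. Thus $N$ can meet only the block $C_{2i-1}$ and those blocks $B(i,b)$ whose heads lie in $I$. If $I$ contains $g$ of the two heads $h(i,0),h(i,1)$, then (\ref{large}) gives
\[
F(Y)<\ell+r+2^{-|I|}(1+2g)W.
\]
Unless $|I|=g=1$, the right side is at most $3r+\frac54W=23r$, which is impossible. So the next class is a single head $h(i,b)$, and the class after it is full. We set $v_i:=b$, which does not affect the earlier rounds.

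Now let $Y$ be the set that remains after these two classes, and define $I$ and $N$ anew. All members of $C_{2i}\cup B(i,1-v_i)$ are maximal in $Y$, so $F(Y)\geq3W$. Every other remaining block lies below $C_{2i}$, which $I$ does not exhaust, so $|N|\leq3W+r$. If $I\neq\varnothing$, then (\ref{large}) gives $F(Y)<3r+\frac32W<3W$. Hence $I=\varnothing$ and the next class is full. This completes round $i$.

After round $k$ only terms remain. They are mutually incomparable, so they form a single class. Every \bca\ is therefore some $\cp_v$.

The sizes of the first $3k-1$ classes of $\cp_v$ do not depend on $v$. The next class has size $t(v):=3W+k+s(v)$. So there are constants $\alpha$ and $\beta>0$ with
\[
\Psi(\cp_v)=\alpha+\beta\bigl[t(v)+(m-s(v))2^{-t(v)}\bigr].
\]
The second summand in the brackets lies in $[0,1)$. Thus $\Psi(\cp_v)$ is a strictly increasing function of $s(v)$.
\end{proof}

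We finish by reducing from 3-satisfiability, which is NP-complete \cite{GJ}. Take a formula with $K\geq1$ clauses in the variables $v_2,\dots,v_k$. For each clause, and each of the at most seven assignments to its variables that satisfy it, list the term that specifies this assignment together with $v_1=1$. Add $K-1$ copies of the term $\{(1,0)\}$.

If $v_1=0$, then $s(v)=K-1$. If $v_1=1$, then $s(v)$ is the number of satisfied clauses. Let $\mathbf{0}$ be the all-zero assignment. By Lemma \ref{rigid}, the maximal completion $\cp_{\mathbf{0}}$ is a \bca\ iff the formula is unsatisfiable. As $D$ is integer-valued, the formula is satisfiable iff some complete preference relation is within $D(\succsim,\cp_{\mathbf{0}})-1$ of $\succsim$. The construction takes polynomial time, so both assertions follow. $\blacksquare$

\begin{thebibliography}{9}
\bibitem{Aum} R. Aumann, Utility theory without the completeness axiom, \textit{Econometrica} \textbf{30} (1962), 445--462.

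\bibitem{ACP} A. Aveni, L. Crippa, and G. Principi, On the weighted top-difference distance: Axioms, aggregation, and approximation, arXiv:2403.15198, 2024.

\bibitem{BG} K. Baldiga and J. Green, Assent-maximizing social choice, \textit{Soc. Choice Welfare} \textbf{40} (2013), 439--460.

\bibitem{BTT} J. Bartholdi, C. Tovey, and M. Trick, Voting schemes for which it can be difficult to tell who won the election, \textit{Soc. Choice Welfare} \textbf{6} (1989), 157--165.

\bibitem{Fish} P. Fishburn, \textit{Interval Orders and Interval Graphs}, Wiley, New York, 1985.

\bibitem{GJ} M. Garey and D. Johnson, \textit{Computers and Intractability}, Freeman, San Francisco, 1979.

\bibitem{LB} T. Lu and C. Boutilier, The unavailable candidate model: A decision-theoretic view of social choice, in \textit{Proceedings of the 11th ACM Conference on Electronic Commerce}, 2010, 263--274.

\bibitem{NOm} H. Nishimura and E. A. Ok, A class of dissimilarity semimetrics for preference relations, arXiv:2203.04418, 2022.

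\bibitem{NO} H. Nishimura and E. A. Ok, Best complete approximations of preference relations, arXiv:2311.06641, 2023.
\end{thebibliography}
\end{document}
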